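\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\inP}{\stackrel{\mathcal P}{\longrightarrow}}
\newcommand{\inD}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\im}{\mathrm i}
\newcommand{\IC}{\mathrm{IC}}
\begin{document}

\noindent{\bf\Large Selecting the Order of an Autoregression\\[.5ex] without an Upper Bound}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\\[1ex]
Autoregressions of all orders $0,1,\dots,N-1$ are fitted to $N$ observations by the Yule--Walker method, and one of them is chosen by an information criterion. Existing theory confines the search to orders that are $o(N^{1/2})$. We prove that no restriction is needed. For autoregressions with independent innovations and four moments, the unrestricted BIC and Hannan--Quinn estimators are strongly consistent, and the unrestricted AIC estimator has Shibata's limit distribution. If the true order is infinite, the selected order falls in the classical range by itself. The proofs rest on a bound for the overfitting of the prediction variance that holds up to the largest order. We obtain it by writing the variance as a functional of the periodogram and comparing the periodogram with an exactly solvable random measure.

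\section{Introduction}\label{s:intro}

Let $X_1,\dots,X_N$ be observations of a stationary sequence satisfying
\begin{equation}\label{e:model}
X_t+a_1X_{t-1}+a_2X_{t-2}+\dots=\eps_t .
\end{equation}
The order $p_0\le\infty$ of the model is the index of the last nonzero coefficient, with $a_0=1$. Put
$$
\hat\gamma_j=\frac1N\sum_{t=j+1}^NX_tX_{t-j},\qquad
\hat\sigma^2_p=\min\Big\{\sum_{i,j=0}^pq_iq_j\hat\gamma_{|i-j|}:\ q_0=1\Big\}.
$$
Thus $\hat\sigma_p^2$ is the Yule--Walker estimator of the prediction variance of order $p$. The order is usually chosen by minimizing
\begin{equation}\label{e:ic}
\IC_N(p)=N\log\hat\sigma_p^2+C_Np
\end{equation}
over $0\le p\le K_N$. The penalty $C_N=2$ gives the AIC of Akaike (1974), $C_N=\log N$ gives the BIC of Schwarz (1978), and $C_N=2c\log\log N$ with $c>1$ gives the criterion of Hannan and Quinn (1979).

The maximal order $K_N$ is a second tuning parameter, and the theory depends on it. Shibata (1976) found the limit distribution of the AIC estimator for a fixed bound. Hannan and Quinn (1979) proved strong consistency, also for a fixed bound. An et al (1982) allowed $K_N=(\log N)^a$ for the BIC, and Hannan and Kavalieris (1986) studied the criteria for $K_N=o((N/\log N)^{1/2})$. The efficiency theorems for the least squares form of the AIC need $K_N=o(N^{1/2})$ or slightly more (cf.\ Shibata (1980), Ing and Wei (2005), Jirak and K\"ostenberger (2024)). The last paper covers very general dependence and leaves the relaxation of the bound aside. For finite state Markov chains, Csisz\'ar and Shields (2000) showed that the BIC is consistent with no bound on the order, and van Handel (2011) reduced the penalty to a multiple of $\log\log N$. To our knowledge the corresponding question for autoregressions has remained open for each of the three criteria.

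We answer it for the estimator
$$
\hat p_N=\mbox{the smallest minimizer of }\IC_N(p)\mbox{ over all }0\le p\le N-1 .
$$
The answer depends on the method of fitting. The least squares residuals typically vanish once $p\ge N/2$, so for least squares some bound is indispensable (cf.\ Hurvich and Tsai (1989) on overfitting at large orders). The Yule--Walker variance does not vanish, but the usual expansions say nothing about it when $p$ is comparable to $N$. In that range the sample covariance matrix is not close to the true one.

Part of our argument resembles the treatment of Bartlett-type estimators in Horv\'ath and Reeder (2011, Section 7). They write a weighted sum of sample covariances as an integral of the periodogram, and replace the Fourier transform of the data by that of a simpler sequence, with an error bound that is uniform in the frequency. As the lags are never estimated one at a time, $o(N)$ of them can be used instead of $o(N^{1/2})$ (cf.\ also Liu and Wu (2010)). We use a similar representation and approximation for the nonlinear statistic $\hat\sigma_p^2$.

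Throughout, $\int$ without limits stands for $(2\pi)^{-1}\int_{-\pi}^{\pi}d\omega$. Polynomials and power series have real coefficients and are evaluated at $e^{\im\omega}$. For a vector or summable sequence $x$, and for an even function $w\ge0$, let
$$
I_x(\omega)=\frac1N\Big|\sum_tx_te^{\im t\omega}\Big|^2,\qquad
v_p(w)=\min\Big\{\int|Q|^2w:\ Q(0)=1,\ \deg Q\le p\Big\}.
$$
We write $I_X$ and $I_\eps$ for the periodograms of $(X_1,\dots,X_N)$ and $(\eps_1,\dots,\eps_N)$. Since $\hat\gamma_j$ is the $j$th Fourier coefficient of $I_X$,
\begin{equation}\label{e:rep}
\hat\sigma_p^2=v_p(I_X).
\end{equation}
We will replace $I_X$ in \eqref{e:rep} first by $I_\eps$, then by the periodogram of normal variables, and finally by a random measure for which the distribution of $v_p$ is known.

\section{Main Results}\label{s:main}

We need one condition on the innovations, one on the coefficients and one on the penalty.

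\begin{Assumption}\label{a:eps}
The $\eps_t$, $-\infty<t<\infty$, are iid with $E\eps_0=0$ and $0<E\eps_0^4<\infty$.
\end{Assumption}

The estimator $\hat p_N$ is scale invariant, so we take $E\eps_0^2=1$. No density is required.

\begin{Assumption}\label{a:coef}
$A(z)=\sum_{j\ge0}a_jz^j$ has no zeros in $|z|\le1$, and $\sum_jj^r|a_j|<\infty$ for some $r\ge1$.
\end{Assumption}

By the weighted form of Wiener's lemma (cf.\ Gelfand et al (1964)), $\psi(z)=1/A(z)=\sum_{j\ge0}\psi_jz^j$ also satisfies $\sum_jj^r|\psi_j|<\infty$, and $X_t=\sum_j\psi_j\eps_{t-j}$. Causal and invertible ARMA processes satisfy Assumption \ref{a:coef} with every $r$.

\begin{Assumption}\label{a:pen}
$C_N\ge2$ and $C_N/N\to0$.
\end{Assumption}

All three criteria satisfy this condition for large $N$. The first result allows $p_0=\infty$.

\begin{Theorem}\label{Th:inf}
If Assumptions \ref{a:eps}--\ref{a:pen} hold, then
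$$
\hat p_N=o\big(N^{1/(1+r)}\big)\quad\mbox{a.s.}
$$
\end{Theorem}

In particular $\hat p_N=o(N^{1/2})$ a.s. Moreover, any bound $K_N\ge N^{1/(1+r)}$ is eventually inactive. Every asymptotic property of the minimizer of \eqref{e:ic} under such a bound is therefore shared by $\hat p_N$.

\begin{Theorem}\label{Th:fin}
Suppose that Assumptions \ref{a:eps}--\ref{a:pen} hold and $p_0<\infty$.

\noindent(i) If $C_N=C$ is constant, then
$$
\hat p_N-p_0\inD\mathop{\rm argmax}_{m\ge0}\sum_{k=1}^m(Z_k^2-C),
$$
where the $Z_k$ are iid standard normal.

\noindent(ii) If $C_N\to\infty$, then $\hat p_N\inP p_0$.

\noindent(iii) If $\liminf_NC_N/(2\log\log N)>1$, then $\hat p_N\to p_0$ a.s.
\end{Theorem}

By Spitzer's (1956) formula, part (i) implies that the unrestricted AIC finds the true order with limiting probability $\exp\{-\sum_kk^{-1}P(\chi^2_k>2k)\}\approx0.71$. This is the value obtained from Shibata (1976) by letting the fixed bound increase (cf.\ Woodroofe (1982)). Part (iii) covers the BIC, and it keeps the sharp constant of Hannan and Quinn (1979). Several of the papers cited in Section \ref{s:intro} allow dependent innovations, which we do not consider.

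\section{Yule--Walker variances of large order}\label{s:yw}

The theorems above require an upper bound on how much $\log\hat\sigma_p^2$ can decrease through overfitting. We begin with a finite sample inequality for normal white noise.

\begin{Theorem}\label{Th:gauss}
Let $g=(g_1,\dots,g_N)$ have iid standard normal coordinates. If $t>0$ and $2t+p<N$, then
$$
E\left(\frac{v_0(I_g)}{v_p(I_g)}\right)^{t}\le\prod_{i=1}^p\Big(1-\frac{2t+i}{N}\Big)^{-1/2}.
$$
\end{Theorem}

For fixed $p$ the variable $N\log(v_0/v_p)$ is asymptotically $\chi^2_p$. The theorem bounds its moment generating function by nearly that of $\chi^2_p$, and it remains useful when $p$ is a fraction of $N$.

For the observations we compare $\hat\sigma_p^2$ with
$$
s_N^2=\int W,\qquad\mbox{where}\quad W=W_N=|A|^2I_X .
$$
This variable cannot be computed from the data. It does not depend on $p$, however, so it cancels when two orders are compared.

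\begin{Theorem}\label{Th:over}
If Assumptions \ref{a:eps} and \ref{a:coef} hold, then there is a constant $c$ such that, almost surely for all large $N$,
$$
N\log\frac{s_N^2}{\hat\sigma_p^2}\le1.996\,p+cN\sum_{j>p/1000}|\psi_j|\qquad\mbox{for all }\ \log^2N\le p<N .
$$
\end{Theorem}

What matters is that $1.996$ is less than Akaike's penalty. We do not claim that this constant is optimal, and penalties between $1$ and $2$ are not settled here.

\section{Toeplitz Forms and Periodograms}\label{s:aux}

This section collects the tools used in the proofs. Assumptions \ref{a:eps} and \ref{a:coef} are in force, and $c$ denotes positive constants that may change from line to line. We fix
$$
\delta=N^{-1/6},\qquad B=\lfloor N^{59/60}\rfloor .
$$
Let $T_n(w)$ be the $n\times n$ Toeplitz matrix of the Fourier coefficients of $w$. The definitions of $v_p$ and $T_n$ extend to symmetric measures. Recall that $v_p$ is nonincreasing in $p$, that $1/v_p$ is the first diagonal element of $T_{p+1}^{-1}$, and that $\det T_n=v_0v_1\cdots v_{n-1}$. The first lemma is classical, and \eqref{e:ber} is a Berezin--Lieb inequality.

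\begin{Lemma}\label{l:toep}
If $w$ is even, integrable and positive a.e., then
\begin{gather}
v_p(w)\ge\exp\int\log w,\label{e:szego}\\
\sum_{k<n}\log\frac{v_k(w+\delta)}{v_k(w)}\le n\int\log(1+\delta/w),\label{e:ber}\\
\frac{v_0(w+\delta)}{v_p(w+\delta)}\le\frac{v_0(w)}{v_p(w)} .\label{e:ridge}
\end{gather}
\end{Lemma}
\begin{proof}
If $Q(0)=1$, then $\int\log|Q|\ge0$, so Jensen's inequality gives \eqref{e:szego}. Let $u_1,\dots,u_n$ be the polynomials whose coefficients are orthonormal eigenvectors of $T_n(w)$. The eigenvalues are $\int|u_i|^2w$, and $\sum_i|u_i|^2=n$. With the convex function $h(y)=\log(1+\delta/y)$, the left side of \eqref{e:ber} equals
$$
\sum_ih\Big(\int|u_i|^2w\Big)\le\sum_i\int|u_i|^2h(w)=n\int h(w).
$$
Finally, $\int|Q|^2\ge1$ gives $v_p(w+\delta)\ge v_p(w)+\delta$, with equality for $p=0$. This implies \eqref{e:ridge}.
\end{proof}

Let $S_{n,j}=\sum_{t=j+1}^n\eps_t\eps_{t-j}$, and let $w_j$ be the $j$th Fourier coefficient of $W$.

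\begin{Lemma}\label{l:approx}
Almost surely
\begin{equation}\label{e:coef}
\sup_{j\ge0}|w_j-S_{N,j}/N|=o(N^{-1/2}),
\end{equation}
and, uniformly in $\omega$ and $b\ge\delta$,
\begin{equation}\label{e:mult}
W+b=\big(1+O(N^{-1/6})\big)(I_\eps+b).
\end{equation}
In particular, $s_N^2\to1$ a.s.
\end{Lemma}
\begin{proof}
$W$ is the periodogram of the sequence $\sum_ja_jX_{t-j}1\{1\le t-j\le N\}$, which we write as $\eps_t1\{1\le t\le N\}+d_t$. By \eqref{e:model},
$$
\|d\|_1\le\sum_j|a_j|\sum_{t=1}^j|X_{t-j}|+\max_{1\le t\le N}|X_t|\sum_jj|a_j| .
$$
The first term does not depend on $N$ and has a finite mean. Finite fourth moments and the Borel--Cantelli lemma give $\max_{1\le t\le N}(|X_t|+|\eps_t|)=o(N^{1/4})$ a.s. Hence $\|d\|_1=o(N^{1/4})$ a.s. The left side of \eqref{e:coef} is at most $(2\|d\|_1\max_{1\le t\le N}|\eps_t|+\|d\|_1^2)/N$, which proves \eqref{e:coef}. Also $|W^{1/2}-I_\eps^{1/2}|\le\|d\|_1N^{-1/2}=o(N^{-1/4})$ at every frequency. Since $2I_\eps^{1/2}\le(I_\eps+b)b^{-1/2}$, we get \eqref{e:mult}.
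\end{proof}

We call a smooth function $\Phi:\mathbb R^N\to\mathbb R$ {\em regular} if
$$
\sup_x\Big|\frac{\partial^k\Phi}{\partial x_t^k}(x)\Big|\le c\,(\delta N)^{-k/2},\qquad k=1,2,3,\quad1\le t\le N,
$$
with an absolute constant $c$. Sums and differences of two regular functions are regular.

\begin{Lemma}\label{l:reg}
Let $b\ge\delta$, $k\ge0$, and let $F\ge0$ satisfy $\int F=1$. Then the functions
$$
\int\log(I_x+b),\qquad\log\int F\,(I_x+b),\qquad\log v_k(I_x+b)
$$
of $x$ are regular.
\end{Lemma}
\begin{proof}
Adding $z$ to $x_t$ changes $I_x(\omega)$ by a quadratic polynomial in $z$. For complex $z$ with $|z|\le(\delta N)^{1/2}/5$, the modulus of this change is at most
$$
2|z|(I_x/N)^{1/2}+|z|^2/N\le(I_x+b)/4 .
$$
So the first two functions extend analytically to this disc, and they change there by at most an absolute constant. For the third, let $T=T_{k+1}(I_x+b)$. By the Cauchy--Schwarz inequality the perturbed matrix is $T^{1/2}(\mathrm{Id}+H)T^{1/2}$ with $\|H\|\le1/4$. Hence the first diagonal element of the inverse is multiplied by a number within $1/3$ of $1$, and the same conclusion holds. Cauchy's estimates complete the proof.
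\end{proof}

The next lemma is a multiplicative version of Lindeberg's replacement method (cf.\ Chatterjee (2006)). From now on $g$ is a standard normal vector in $\mathbb R^N$.

\begin{Lemma}\label{l:lind}
For each $N$ consider at most $N^2$ regular functions $\Phi$, each with a number $m_\Phi$, and let $1\le\lambda\le N^{1/12}$. If $E\exp\{\lambda(\Phi(g)-m_\Phi)\}\le c$ for all of them, then almost surely for all large $N$ they all satisfy
$$
\Phi(\eps_1,\dots,\eps_N)\le m_\Phi+\lambda^{-1}\log^2N .
$$
\end{Lemma}
\begin{proof}
Put $\eps'_t=\eps_t1\{|\eps_t|\le N^{1/4}\}$. Then $|E\eps_t'|\le cN^{-3/4}$ and $|E\eps_t'^2-1|\le cN^{-1/2}$. Fix all coordinates except the $t$th, denote that one by $y$, and let $h(y)=\exp\{\lambda(\Phi(y)-\Phi(0))\}$. With $u=\lambda(\delta N)^{-1/2}\le N^{-1/3}$, regularity gives $|h^{(k)}(y)|\le cu^ke^{cu|y|}$ for $k=1,2,3$. By Taylor's formula, both $Eh(\eps'_t)$ and $Eh(g_t)$ are equal to
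$$
1+h''(0)/2+O(uN^{-3/4}+u^2N^{-1/2}+u^3)=1+h''(0)/2+O(1/N).
$$
Since $h''(0)=O(u^2)$, we obtain $Eh(\eps_t')\le(1+c/N)Eh(g_t)$. Replacing the coordinates one at a time yields $Ee^{\lambda\Phi(\eps')}\le cEe^{\lambda\Phi(g)}$. Therefore
$$
P\big(\Phi(\eps')>m_\Phi+\lambda^{-1}\log^2N\big)\le c\exp(-\log^2N).
$$
Now use the Borel--Cantelli lemma and the fact that, almost surely for large $N$, $\eps_t'=\eps_t$ for all $1\le t\le N$.
\end{proof}

The hypothesis of Lemma \ref{l:lind} will often be checked with the Gaussian concentration inequality: if $\Phi$ has Lipschitz constant $L$, then
\begin{equation}\label{e:conc}
E\exp\{\lambda(\Phi(g)-E\Phi(g))\}\le\exp(\lambda^2L^2/2).
\end{equation}
The first application is to Bartlett estimators with the large bandwidths $B$ and $2B$.

\begin{Lemma}\label{l:bart}
Almost surely, uniformly over polynomials $D$ of degree at most $B$,
\begin{equation}\label{e:form}
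\int|D|^2W=(1+o(1))\int|D|^2 .
\end{equation}
Also, if the circle is divided into $B$ equal arcs, then almost surely for large $N$ the average of $W$ over each arc is at least $1/2$.
\end{Lemma}
\begin{proof}
Let $0\le F\le2B$ with $\int F=1$, and put $Y(x)=\int FI_x$. Then $Y(x)=x^THx/N$, where $H$ is nonnegative definite, $\mathrm{tr}\,H=N$ and $\|H\|\le2B$. Hence $EY(g)=1$, $\mathrm{var}\,Y(g)\le4B/N$, and $\log(1+Y)$ has Lipschitz constant $(2B/N)^{1/2}$. We apply Lemma \ref{l:lind} and \eqref{e:conc} to $\pm\log(1+Y)$ with $\lambda=N^{1/120}$. It follows that $\int FI_\eps\to1$ a.s., uniformly over any deterministic collection of $O(N)$ such functions $F$.

The normalized indicators of the arcs, together with \eqref{e:mult}, give the second assertion. Next take the translates by multiples of $2\pi/N$ of the Fej\'er kernels
$$
F_m(\omega)=\sum_{|j|<m}(1-|j|/m)e^{\im j\omega},\qquad m=B,\,2B .
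$$
The Bartlett estimator $F_m*I_\eps$ is a trigonometric polynomial of degree $o(N)$. By Bernstein's inequality, its uniform convergence to $1$ on the grid implies uniform convergence on the circle. The Fourier coefficients of $2F_{2B}-F_B$ are equal to $1$ for $|j|\le B$, so
$$
\int|D|^2I_\eps=\int|D|^2(2F_{2B}*I_\eps-F_B*I_\eps)=(1+o(1))\int|D|^2 .
$$
Now \eqref{e:form} follows from \eqref{e:mult} with $b=1$.
\end{proof}

\begin{Lemma}\label{l:bp}
Almost surely for large $N$, we have $N\sum_{j=1}^pw_j^2\le1.5\,p$ for all $\log^2N\le p\le B$.
\end{Lemma}
\begin{proof}
Let $p\le n$, $S_n=(S_{n,j})_{1\le j\le p}$ and $u_t=(\eps_{t-j}1\{j<t\})_{1\le j\le p}$. Then $E\|S_n\|^2\le np$ and
$$
\|S_n\|^2=\sum_{t=1}^n\eps_t^2\|u_t\|^2+2\sum_{t=1}^n\eps_t\,u_t^TS_{t-1}.
$$
The first sum consists of the products $\eps_s^2\eps_t^2$ with $0<t-s\le p$. Only $O(np^2)$ pairs of these share an index, so its variance is $O(np^2)$. The second sum is a martingale, and
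$$
u_t^TS_{t-1}=\sum_{j=1}^p\ \sum_{j<s<t}\eps_{t-j}\eps_s\eps_{s-j}.
$$
The terms with $s\ne t-j$ have three distinct indices, and a given set of indices occurs at most three times. Their sum thus has second moment at most $3np$. At most $p$ terms remain, and their sum has second moment $O(p^2)$. We conclude that $\mathrm{var}\|S_n\|^2\le cn^2p$.

Since $\|S_k\|^2$ is a submartingale in $k$, Doob's inequality for $(\|S_k\|^2-np)_+^2$ gives
$$
P\Big(\max_{k\le n}\|S_k\|^2>1.1\,np\Big)\le c/p .
$$
These probabilities are summable over $n=\lceil1.1^m\rceil$ and $p=\lceil1.1^l\rceil$ with $\frac12\log^2n\le p\le n$. As $\|S_k\|^2$ increases with $p$ and $1.1^3<1.4$, it follows that almost surely for large $N$ we have $\sum_{j=1}^pS_{N,j}^2\le1.4\,Np$ for all $\log^2N\le p\le B$. An application of \eqref{e:coef} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{Th:inf} and \ref{Th:fin}}\label{s:pmain}

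The plan is as follows. Theorem \ref{Th:over}, which is proved in Section \ref{s:pyw}, excludes the large orders, and this is enough for Theorem \ref{Th:inf}. When $p_0<\infty$ it excludes every order above $\log^2N$. For the remaining orders we approximate the criterion by the squared norm of a martingale (cf.\ Lemma \ref{l:mart}) and bound that norm uniformly in $p$ (cf.\ Lemma \ref{l:exp}). We use repeatedly that, by \eqref{e:rep},
\begin{equation}\label{e:white}
\hat\sigma_p^2=\min\Big\{\int|Q\psi|^2W:\ Q(0)=1,\ \deg Q\le p\Big\}.
\end{equation}
We also note that $\hat p_N$ cannot increase when the penalty is increased.

\begin{proof}[{\bf Proof of Theorem \ref{Th:inf}}]
It suffices to take $C_N=2$. Fix $\zeta>0$ and let $q=\lfloor\zeta N^{1/(1+r)}\rfloor$. Choosing for $Q$ in \eqref{e:white} the partial sum of $A$ of degree $q$, we get
$$
\IC_N(q)-N\log s_N^2\le2q+cN\sum_{j>q}|a_j|=2q+o(Nq^{-r})=(2+o(1))q .
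$$
For $p\ge1000q$, Theorem \ref{Th:over} gives, almost surely and uniformly in $p$,
$$
\IC_N(p)-N\log s_N^2\ge0.004\,p-o(Np^{-r})\ge(4-o(1))q .
$$
Hence $\hat p_N<1000q$ eventually. Since $\zeta$ is arbitrary, the theorem follows.
\end{proof}

For the rest of the section $p_0<\infty$, so the $\psi_j$ decay geometrically. Let $e_k(z)=\sum_{j\ge1}e_{k,j}z^j$, $k\ge1$, be the orthonormal system obtained from $z\psi,z^2\psi,\dots$ by the Gram--Schmidt method. For $k>p_0$ we have $e_k(z)=z^kA(1/z)\psi(z)$. Indeed, this function lies in the span of $z\psi,\dots,z^k\psi$, it has modulus $1$ on the circle, and its inner product with $z^j\psi$ is $\int z^{k-j}\psi=0$ for $j<k$. Consequently
\begin{equation}\label{e:ek}
\sum_j|e_{k,j}|\le c,\qquad\sum_jj|e_{k,j}|\le ck .
\end{equation}
Define
$$
U_{t,k}=\sum_je_{k,j}\eps_{t-j},\qquad M_{n,k}=\sum_{t=1}^n\eps_tU_{t,k}.
$$
The $M_{n,k}$ are martingales in $n$ with stationary ergodic increments, and $EU_{t,k}U_{t,l}=1\{k=l\}$.

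\begin{Lemma}\label{l:mart}
Almost surely, uniformly in $p_0\le p\le\log^2N$,
$$
N(s_N^2-\hat\sigma_p^2)=(1+o(1))\sum_{k=1}^p\xi_k^2,
$$
where the $\xi_k=\xi_{k,N}$ satisfy $\max_{k\le\log^2N}|\xi_k-N^{-1/2}M_{N,k}|\to0$ a.s.
\end{Lemma}
\begin{proof}
In \eqref{e:white} write $Q=A+D$, where $D(0)=0$ and $\deg D\le p$. Then $Q\psi=1+D\psi$, and $D\psi=\sum_{k\le p}\theta_ke_k$ with an arbitrary $\theta\in\mathbb R^p$. Put $\xi_k=N^{1/2}\sum_je_{k,j}w_j$. The partial sum of $\psi$ of degree $\lfloor B/2\rfloor$ has modulus $(1+o(1))|\psi|$ uniformly on the circle. Hence \eqref{e:form} gives
$$
\int|1+D\psi|^2W=s_N^2+2N^{-1/2}\sum_{k\le p}\theta_k\xi_k+(1+o(1))\|\theta\|^2 ,
$$
uniformly in $\theta$ and $p$. Minimizing over $\theta$ proves the first assertion.

By \eqref{e:coef} and \eqref{e:ek}, $\xi_k=N^{-1/2}\sum_je_{k,j}S_{N,j}+o(1)$ uniformly in $k$. The last sum differs from $M_{N,k}$ by at most $\sum_j|e_{k,j}|\sum_{t=1}^j|\eps_t\eps_{t-j}|$. This variable does not depend on $N$ and has mean at most $ck$, so it is $O(k^3)$ a.s.
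\end{proof}

The next proof combines an inequality of Delyon (2009) with the method of mixtures (cf.\ de la Pe\~na et al (2004)).

\begin{Lemma}\label{l:exp}
There are events $\Omega_N$ with $P(\Omega_N^c)\le cN^{-1}\log^4N$ such that, for $1\le p\le\log^2N$ and $y\ge0$,
$$
P\Big(\Big\{\max_{n\le N}\sum_{k=1}^pM_{n,k}^2\ge N(1.5\,p+y)\Big\}\cap\Omega_N\Big)\le e^{-p/50-y/7}.
$$
\end{Lemma}
\begin{proof}
Let $V_n$ be the matrix with entries $\sum_{t=1}^n(\eps_t^2+2)U_{t,k}U_{t,l}/3$, $k,l\le\log^2N$, and put $\Omega_N=\{\|V_N\|\le1.1N\}$. We have $EV_N=N\,\mathrm{Id}$. Each entry of $V_N$ is the sum of the martingale $\sum_t(\eps_t^2-1)U_{t,k}U_{t,l}/3$ and the quadratic form $\sum_tU_{t,k}U_{t,l}$ in the innovations. By \eqref{e:ek}, the matrix of this form has squared Frobenius norm $O(N)$. So both parts have variance $O(N)$, and Chebyshev's inequality gives the bound for $P(\Omega_N^c)$.

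For all real $x$ we have $e^{x-x^2/6}\le1+x+x^2/3$, since the derivative of $\log(1+x+x^2/3)-x+x^2/6$ has the sign of $x$. Restrict $M_n$ and $V_n$ to the first $p$ coordinates. Then $\exp(\theta^TM_n-\theta^TV_n\theta/2)$ is a supermartingale starting from $1$ for each $\theta\in\mathbb R^p$. The same is true of its average over a centered normal $\theta$ with covariance matrix $(2.2N)^{-1}\mathrm{Id}$. On $\Omega_N$ and for $n\le N$, this average is at least
$$
1.5^{-p/2}\exp\{\|M_n\|^2/(6.6N)\}.
$$
The maximal inequality for nonnegative supermartingales bounds the probability in the lemma by $1.5^{p/2}e^{-(1.5p+y)/6.6}\le e^{-p/50-y/7}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Th:fin}}]
If $p<p_0$, then by the ergodic theorem $\hat\sigma_p^2$ converges a.s.\ to a number larger than $1$, while $\hat\sigma^2_{p_0}\to1$. Since $C_N/N\to0$, eventually $\hat p_N\ge p_0$. Taking $Q=A$ in \eqref{e:white} gives $\hat\sigma_{p_0}^2\le s_N^2$, so
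\begin{equation}\label{e:diff}
\IC_N(p)-\IC_N(p_0)\ge C_N(p-p_0)-N\log(s_N^2/\hat\sigma_p^2).
\end{equation}
By Theorem \ref{Th:over}, the last term is eventually at most $1.997p$ for all $p\ge\log^2N$. Hence $\hat p_N<\log^2N$ eventually, almost surely.

Next apply Lemma \ref{l:exp} with $N=2^m$ and $y=14\log m$, and sum over $p$ and $m$. By the Borel--Cantelli lemma and Lemma \ref{l:mart}, almost surely for large $N$,
\begin{equation}\label{e:asb}
\sum_{k=1}^p\xi_k^2\le c(p+\log\log N)\qquad\mbox{for all }p\le\log^2N,
\end{equation}
with a nonrandom $c$. Since $s_N^2\to1$, Lemma \ref{l:mart} now yields, uniformly in $p_0\le p\le\log^2N$,
\begin{equation}\label{e:log}
N\log(s_N^2/\hat\sigma_p^2)=(1+o(1))\sum_{k=1}^p\xi_k^2\quad\mbox{a.s.}
\end{equation}

(i) We use Lemma \ref{l:exp} with $y=0$. Outside an event of probability at most $ce^{-K/50}+o(1)$, the quantity \eqref{e:log} is at most $1.6p$ for all $K\le p\le\log^2N$. If $K>5p_0$, then \eqref{e:diff} gives
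$$
\limsup_NP(\hat p_N\ge K)\le ce^{-K/50}.
$$
By the central limit theorem for stationary ergodic martingale differences (Billingsley (1961)), $(\xi_1,\dots,\xi_K)$ converges in distribution to a standard normal vector. So \eqref{e:log} implies
$$
\{\IC_N(p_0)-\IC_N(p_0+m)\}_{0\le m\le K-p_0}\inD\Big\{\sum_{k=1}^m(Z_k^2-C)\Big\}_{0\le m\le K-p_0}.
$$
The limiting random walk has negative drift and an a.s.\ unique point of maximum. Letting $K\to\infty$ proves (i).

(ii) As $C\to\infty$, the probability that the limit in (i) is $0$ tends to $1$. Thus (ii) follows from (i) and the monotonicity of $\hat p_N$ in the penalty.

(iii) By \eqref{e:diff}--\eqref{e:log}, there is a nonrandom $K$ such that eventually $\hat p_N\le K$, almost surely. For each $k$, the law of the iterated logarithm of Stout (1970) gives $\limsup_N\xi_k^2/(2\log\log N)=1$ a.s. Hence for $p_0<p\le K$,
$$
N\log\frac{\hat\sigma^2_{p_0}}{\hat\sigma^2_p}=\sum_{k=p_0+1}^p\xi_k^2+o(\log\log N)\le(p-p_0)(2+o(1))\log\log N\quad\mbox{a.s.}
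$$
This is eventually smaller than $C_N(p-p_0)$, which proves (iii).
\end{proof}

\section{Proof of Theorems \ref{Th:gauss} and \ref{Th:over}}\label{s:pyw}

We use the following result of Killip and Nenciu (2004, Section 5), which is their Jacobi ensemble with both exponents equal to $-1/2$. Let $\beta>0$. Let $(\theta_1,\dots,\theta_n)\in(0,\pi)^n$ have density proportional to $\prod_{i<j}|2\cos\theta_i-2\cos\theta_j|^\beta$. Let $(m_1,\dots,m_n)$ be an independent Dirichlet vector with all parameters equal to $\beta/2$, and let $\mu_n$ put mass $m_i/2$ at each of $\pm\theta_i$. Then the Verblunsky coefficients (partial autocorrelations) $\alpha_0,\dots,\alpha_{2n-2}$ of $\mu_n$ are independent. The density of $\alpha_k$ on $(-1,1)$ is proportional to $(1-\alpha)^{x_k-1}(1+\alpha)^{y_k-1}$, where
\begin{equation}\label{e:kn}
(x_k,y_k)=\begin{cases}
\big(\frac{(2n-k-2)\beta}4+\frac12,\ \frac{(2n-k-2)\beta}4+\frac12\big),&k\mbox{ even},\\[.5ex]
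\big(\frac{(2n-k-3)\beta}4+1,\ \frac{(2n-k-1)\beta}4\big),&k\mbox{ odd}.
\end{cases}
\end{equation}
As for any probability measure, $v_k(\mu_n)=\prod_{j<k}(1-\alpha_j^2)$.

We keep $N$ fixed, take $\beta=N/n$, and let $n\to\infty$. This is the high temperature regime of random matrix theory (cf.\ Duy and Shirai (2015)). Let $Y$ be a $\chi^2_N$ variable independent of $\mu_n$.

\begin{Lemma}\label{l:laplace}
For every polynomial $Q$,
$$
E\exp\Big(-\frac N2\int|Q|^2I_g\Big)\le\liminf_{n\to\infty}E\exp\Big(-\frac Y2\int_{-\pi}^{\pi}|Q|^2\,d\mu_n\Big).
$$
\end{Lemma}
\begin{proof}
Put $\phi=|Q|^2$. The left side is $\det T_N(1+\phi)^{-1/2}$. By \eqref{e:szego} it is at most $\exp\{-(N/2)\int\log(1+\phi)\}$.

The variables $Ym_i$ are independent and gamma distributed with shape $\beta/2$ and scale $2$. By Jensen's inequality, the expectation on the right is
$$
E\prod_{i=1}^n(1+\phi(\theta_i))^{-\beta/2}\ge\exp\Big\{-\frac N2E\log(1+\phi(\theta_1))\Big\}.
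$$
It remains to show that $\theta_1$ is asymptotically uniform on $(0,\pi)$. Since $\int_0^\pi\log|2\cos\theta-x|\,d\theta=0$ for $|x|\le2$, Jensen's inequality shows that $\prod_{i<j}|2\cos\theta_i-2\cos\theta_j|^\beta$ has mean at least $1$ under the uniform distribution on $(0,\pi)^n$. The Vandermonde product equals, up to sign, the determinant with rows $(1,2\cos\theta_i,\dots,2\cos(n-1)\theta_i)$. By Hadamard's inequality it is at most $(4n)^{n/2}$. So the joint density of the $\theta_i$ with respect to the uniform distribution is at most $(4n)^{N/2}$, and their relative entropy is at most $(N/2)\log(4n)$.

Relative entropy with respect to a product measure is superadditive, and the $\theta_i$ are exchangeable. Hence the relative entropy of $\theta_1$ is at most $N\log(4n)/(2n)\to0$. Pinsker's inequality completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Th:gauss}}]
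Let $\nu$ be a symmetric measure with $v_p(\nu)>0$, and let $q=(q_0,\dots,q_p)$ be the coefficients of $Q$. Integrating first over $q_1,\dots,q_p$ and then over $q_0$, we get
\begin{equation}\label{e:int}
\int_{\mathbb R^{p+1}}|q_0|^{2t-1}e^{-q^TT_{p+1}(\nu)q/2}\,dq=c_{t,p}\,v_p(\nu)^{-t}\prod_{k<p}v_k(\nu)^{-1/2},
\end{equation}
where $c_{t,p}$ does not depend on $\nu$. Multiply the inequality of Lemma \ref{l:laplace} by $|q_0|^{2t-1}$, integrate over $q$, and use Fatou's lemma.

The right side of \eqref{e:int} is homogeneous in $\nu$ of degree $-t-p/2$. The total mass of $NI_g$ is $\|g\|^2$, which has the distribution of $Y$ and is independent of $g/\|g\|$. Thus both sides of the integrated inequality contain the factor $EY^{-t-p/2}$, which is finite because $2t+p<N$. We cancel it and use $v_k(I_g)\le v_0(I_g)$ for $k<p$. The result is
$$
E\left(\frac{v_0(I_g)}{v_p(I_g)}\right)^t\le\liminf_{n\to\infty}\prod_{j=0}^{p-1}E(1-\alpha_j^2)^{-s_j},\qquad s_j=t+\frac{p-1-j}2 .
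$$
By \eqref{e:kn}, $(x_j,y_j)$ tends to $((N+1)/2,(N+1)/2)$ or to $(N/2+1,N/2)$. Under the limiting distribution, $\alpha_j^2$ is beta distributed with parameters $1/2$ and $b$, where $b=(N+1)/2$ or $b=N/2$. Since $s_j<N/2$, the moments converge as well. The log-convexity of $\Gamma$ gives $(x-1/2)^{1/2}\le\Gamma(x+1/2)/\Gamma(x)\le x^{1/2}$ for $x>1/2$, and therefore
$$
\lim_{n\to\infty}E(1-\alpha_j^2)^{-s_j}=\frac{\Gamma(b-s_j)\Gamma(b+1/2)}{\Gamma(b-s_j+1/2)\Gamma(b)}
\le\Big(1-\frac{2s_j+1}{N}\Big)^{-1/2}.
$$
As $2s_j+1=2t+p-j$, the theorem is proved.
\end{proof}

Lemma \ref{l:lind} transfers Theorem \ref{Th:gauss} only to $W+\delta$. To remove $\delta$ we must control the small values of $W$. We do this with Cartan's estimate (cf.\ Levin (1996, Lecture 11)), in the following form. If $f$ is analytic in $|z|\le2eR$, $|f(0)|=1$, $|f|\le e^L$ and $y\ge1$, then $\log|f(z)|\ge-cyL$ on $|z|\le R$, outside a family of discs whose radii sum to at most $Re^{-y}$. Here $c$ is an absolute constant. Similar control of $\log|f|$ is a standard step in universality results for random polynomials (cf.\ Tao and Vu (2015)).

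Let $\gamma=0.577215\ldots$ be Euler's constant. Its appearance as the bias of the log-periodogram is classical (cf.\ Davis and Jones (1968)).

\begin{Lemma}\label{l:logint}
Almost surely
$$
\int\log(1+\delta/W)=O(N^{-1/20})\qquad\mbox{and}\qquad\liminf_{N\to\infty}\int\log W\ge-\gamma .
$$
\end{Lemma}
\begin{proof}
Put $\Lambda_b(x)=\int\log(I_x+b)$. Its derivative in the direction $y$ is at most
$$
2\int\frac{(I_xI_y)^{1/2}}{I_x+b}\le(bN)^{-1/2}\|y\|
$$
in modulus. So $\Lambda_\delta$ and $\Lambda_{2\delta}$ have Lipschitz constant $N^{-5/12}$.

For each $\omega$, $I_g(\omega)$ is distributed as $\ell Z_1^2+(1-\ell)Z_2^2$, where $1/2\le\ell\le1$, and $\ell\to1/2$ if $0<|\omega|<\pi$. Dominated convergence gives $E\int\log I_g\to E\log((Z_1^2+Z_2^2)/2)=-\gamma$. Also
$$
E(\Lambda_{2\delta}(g)-\Lambda_\delta(g))\le E\log(1+2\delta/Z_1^2)\le c\delta^{1/2}.
$$
We apply Lemma \ref{l:lind} and \eqref{e:conc} to $-\Lambda_\delta$ and $\Lambda_{2\delta}-\Lambda_\delta$ with $\lambda=N^{1/12}$, and then use \eqref{e:mult}. This shows that almost surely
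\begin{equation}\label{e:two}
\int\log(W+\delta)\ge-\gamma-o(1),\qquad
\Psi:=\int\log\Big(1+\frac{\delta}{W+\delta}\Big)=O(N^{-1/12}\log^2N).
\end{equation}
Let $G=\{\omega:W(\omega)\le\delta\}$, and let $|\cdot|$ denote normalized Lebesgue measure. Then $|G|\le\Psi/\log(3/2)$. Outside $G$ we have $\log(1+\delta/W)\le2\log(1+\delta/(W+\delta))$, and on $G$ we have $1+\delta/W\le2/W$. Hence
\begin{equation}\label{e:split}
\int\log(1+\delta/W)\le c\Psi+\int1_G\log(1/W).
\end{equation}

By Lemma \ref{l:bart}, each of the $B$ arcs contains a point $\omega_0$ with $W(\omega_0)\ge1/2$, so that $I_X(\omega_0)\ge c$. We apply Cartan's estimate with $R=2\pi/B$ to
$$
f(z)=\sum_{t=1}^NX_te^{\im t(\omega_0+z)}\Big/\sum_{t=1}^NX_te^{\im t\omega_0}.
$$
Almost surely for large $N$ we have $|f(z)|\le N\exp(2eRN)$ on $|z|\le2eR$, so we may take $L=cN^{1/60}$. Since $|A|$ is bounded away from zero, summing over the arcs gives
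$$
\big|\{\log(1/W)>cyN^{1/60}\}\big|\le2e^{-y},\qquad y\ge1 .
$$
Splitting at $y=\log N$, we conclude that
$$
\int1_G\log(1/W)\le cN^{1/60}(|G|\log N+1/N)=O(N^{-1/15}\log^3N).
$$
Together with \eqref{e:split} this proves the first assertion. The second follows from the first and \eqref{e:two}.
\end{proof}

\begin{Lemma}\label{l:all}
Almost surely for large $N$,
$$
N\log\frac{v_0(W)}{v_p(W)}\le1.994\,p\qquad\mbox{for all }p\ge\log^2N .
$$
\end{Lemma}
\begin{proof}
We consider three ranges of $p$.

\medskip\noindent{\it Case 1: $\log^2N\le p\le B$.} For $D(z)=\sum_{j=1}^pd_jz^j$, \eqref{e:form} gives
$$
\int|1+D|^2W=v_0(W)+2\sum_{j=1}^pd_jw_j+(1+o(1))\sum_{j=1}^pd_j^2 .
$$
So $v_0(W)-v_p(W)\le(1+o(1))\sum_{j=1}^pw_j^2\le(1.5+o(1))p/N$ by Lemma \ref{l:bp}. Since $v_0(W)\to1$ and $B/N\to0$, the claim follows.

\medskip\noindent{\it Case 2: $B<p\le0.2895N$.} For $1\le k\le0.29N$ let
$$
\Phi_k(x)=\log v_0(I_x+\delta)-\log v_k(I_x+\delta),
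$$
which is regular by Lemma \ref{l:reg}. Let $\lambda=N^{1/12}$. By \eqref{e:ridge}, Lyapunov's inequality and Theorem \ref{Th:gauss} with $t=N/6$,
$$
\log Ee^{\lambda\Phi_k(g)}\le\frac{6\lambda}N\log E\left(\frac{v_0(I_g)}{v_k(I_g)}\right)^{N/6}
\le\frac{\lambda k}N\cdot\frac3k\sum_{i=1}^k\log\frac1{2/3-i/N}.
$$
The last factor increases with $k$. At $k=\lfloor0.29N\rfloor$ it converges to
$$
\frac3{0.29}\int_0^{0.29}\log\frac1{2/3-u}\,du=\frac3{0.29}\Big[x-x\log x\Big]_{x=2/3-0.29}^{x=2/3}=1.9917\ldots<1.992 .
$$
Hence Lemma \ref{l:lind} and \eqref{e:mult} give, almost surely and uniformly in $k\le0.29N$,
\begin{equation}\label{e:reg}
\log\frac{v_0(W+\delta)}{v_k(W+\delta)}\le1.992\,\frac kN+O(N^{-1/12}\log^2N).
\end{equation}
The terms of the sum in \eqref{e:ber} are nonnegative. For $w=W$ and $n=N$, their total is $O(N^{19/20})$ by Lemma \ref{l:logint}. So, with $m=\lceil N^{39/40}\rceil$, there is a $k\in\{p,\dots,p+m\}$ for which
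$$
\log v_k(W+\delta)-\log v_k(W)=O(N^{-1/40}),
$$
uniformly in $p$. For large $N$ we have $k\le0.29N$. Using $v_0(W)\le v_0(W+\delta)$, $v_p(W)\ge v_k(W)$ and \eqref{e:reg}, we obtain
$$
N\log\frac{v_0(W)}{v_p(W)}\le1.992(p+m)+O(N^{39/40}).
$$
Since $N^{39/40}=o(B)$, the right side is $(1.992+o(1))p$.

\medskip\noindent{\it Case 3: $p>0.2895N$.} By \eqref{e:szego} and Lemma \ref{l:logint},
$$
N\log(v_0(W)/v_p(W))\le(\gamma+o(1))N .
$$
This is sufficient, because $1.994\times0.2895=0.577263>\gamma$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Th:over}}]
Let $l=\lfloor p/1000\rfloor$, $\psi^{(l)}(z)=\sum_{j\le l}\psi_jz^j$ and $\tau=\sum_{j>l}|\psi_j|$. Since $|\psi|$ is bounded away from zero on the circle, $|\psi^{(l)}|\le(1+c\tau)|\psi|$ there. If $Q(0)=1$ and $\deg Q\le p$, then $Q\psi^{(l)}$ has constant term $1$ and degree at most $p+l$. So \eqref{e:white} gives
$$
\hat\sigma_p^2\ge(1+c\tau)^{-2}v_{p+l}(W).
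$$
Recalling that $s_N^2=v_0(W)$, we conclude from Lemma \ref{l:all} that
$$
N\log(s_N^2/\hat\sigma_p^2)\le1.994(p+l)+2cN\tau\le1.996\,p+2cN\tau .\qedhere
$$
\end{proof}

\end{document}
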